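\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\fo{\mathfrak{o}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
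\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Rank zero twists of abelian varieties with\\ real multiplication: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety with real multiplication over a totally real field. Shnidman proved that if $A$ has a suitable $3$-isogeny, then a positive proportion of its quadratic twists have rank $0$. We give a short proof from classical facts about Galois cohomology and $\SL_2$. It quotes no counting theorem for Selmer groups, class groups or cubic fields; the one estimate required follows from Fatou's lemma. We also recover the companion theorem on twists of rank $\dim A$, and the original proportions.
\end{abstract}

\maketitle

\section{Introduction}

The Davenport--Heilbronn theorem \cite{DH} implies that a positive proportion of quadratic fields have class number prime to $3$. It has long been used to find twists of small rank of elliptic curves over $\Q$ with a $3$-isogeny; see Kriz--Li \cite{KL} and the references there. In 2017, Shnidman \cite{Shn} obtained such a result in every dimension and over every totally real field, for abelian varieties with real multiplication.

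His proof rests on the theorem of Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS} on the average size of $3$-isogeny Selmer groups. That theorem uses a parametrization of binary cubic forms over Dedekind domains \cite{BES} and the orbit-counting machinery of Bhargava--Shankar--Wang over global fields \cite{BSW}. To apply it, Shnidman builds a closed chain of isogenies and follows Tamagawa numbers and formal groups around the chain. We know of no other proof in this generality. Smith's work on $2^\infty$-Selmer groups \cite{Smith} gives sharper densities, by much longer arguments, under hypotheses on the $2$-torsion.

\begin{question}
Can Shnidman's theorem be proved directly, without the counting machinery?
\end{question}

This note gives such a proof.

\subsection{Real multiplication and twists}
Throughout, $F$ is a totally real field of degree $n$, and $\cO$ is an order in a totally real field $K$ of degree $g$. An abelian variety $A/F$ of dimension $g$ has \emph{real multiplication} (RM) by $\cO$ if it comes with a unital embedding $\cO\hookrightarrow\End_F(A)$. Then $\cO$ acts on $\hat A$ by duality, and for a polarized variety $(A,\lambda)$ we require $\lambda$ to be $\cO$-linear. If $\phi\colon A\to B$ is an $\cO$-linear isogeny of degree $3$ over $F$, the annihilator $I\subset\cO$ of $A[\phi]$ has index $3$. It is called the \emph{kernel ideal}.

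We write $\phi_d\colon A_d\to B_d$ for the quadratic twist by $d\in F^\times/F^{\times2}$. Twists are ordered by the height $H(d)$, the product of the norms of the primes at which $d$ has odd valuation. \emph{Positive proportion} means positive lower density. There are $O(X)$ classes of height less than $X$, since each squarefree ideal accounts for a bounded number of classes.

\subsection{Main results}
The following are Theorems 1.1 and 1.3 of \cite{Shn}.

\begin{theorem}\label{rank0}
Let $(A,\lambda)$ be a polarized abelian variety over $F$ with RM by $\cO$, where $\deg\lambda$ is prime to $3$. Let $\phi\colon A\to B$ be an $\cO$-linear $3$-isogeny with invertible kernel ideal $I$. Then $A_d(F)$ has rank $0$ for a positive proportion of $d\in F^\times/F^{\times2}$.
\end{theorem}

\begin{theorem}\label{rankg}
Under the same hypotheses, let $\pi\colon A\to A/A[I]$ be the quotient map. Then $\Sel_\pi(A_d)$ has order $3$ for a positive proportion of $d$. If the groups $\Sha(A_d)$ are finite, then $A_d(F)$ has rank $g$ for a positive proportion of $d$.
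\end{theorem}

We deduce both from a statement in which RM plays no part.

\begin{theorem}\label{isog}
Let $\phi\colon A\to B$ be any $3$-isogeny of abelian varieties over $F$, and let $r\in\{0,1\}$. Then for a positive proportion of $d$,
\[\dim_{\F_3}\Sel_\phi(A_d)+\dim_{\F_3}\Sel_{\hat\phi}(\hat B_d)=r.\]
\end{theorem}

\subsection{Method and earlier work}
The plan is that of \cite{BKLS,Shn}: choose local conditions on $d$ so that the two Selmer groups have the same size, then show that one of them is small on average. The way we choose the local twists and the signs of $d$ is taken from \cite[Prop.\ 5.3]{Shn}. We simplify three steps.

First, and most importantly, we do not need the average computed in \cite{BKLS}. It is enough to bound a conveniently weighted average from above, to within a factor less than $2$. Section \ref{cubic} does this from scratch. It uses only orbits over fields, needs no error terms, and applies no sieve to cubic forms. Second, the local Euler characteristic formula replaces all computations with Tamagawa numbers of abelian varieties and with formal groups (Proposition \ref{signs}). Third, the isogeny chains are replaced by a single identity (Lemma \ref{identity}).

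The ingredients of the count have a long history. Binary cubic forms are used for $3$-isogeny descent in \cite{BES,BKLS}. Integrating a lattice point count over the group goes back to Siegel. Bhargava's form of this idea, together with Davenport's observation that the cusp contains only reducible forms, is explained in \cite{BST}. Datskovsky--Wright \cite{DW} treated cubic forms adelically using zeta functions, and Poonen \cite{Poonen} explained Selmer averages as adelic volumes.

The classical results we use are stated in \S\ref{facts} and \S\ref{measures}. For Theorem \ref{rankg} we also use the Cassels--Tate pairing.

\section{Real multiplication and the dual isogeny}\label{RM}

In this section we assume the hypotheses of Theorem \ref{rank0}. They are preserved by quadratic twisting, since all the maps involved commute with $-1$.

An invertible ideal of a semilocal ring is principal, so we may fix $\alpha\in I$ generating $I\otimes\Z_{(3)}$. Then $\ord_3\Nm(\alpha)=1$. The endomorphism $\alpha$ has degree $\Nm(\alpha)^2$, so the $3$-part of its kernel has order $9$. Put $\mu=\deg(\lambda)\lambda^{-1}\colon\hat A\to A$. This isogeny is $\cO$-linear, has degree prime to $3$, and is \emph{symmetric}, that is, equal to its dual.

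\begin{lemma}\label{identity}
There are an integer $m$ prime to $3$ and a symmetric $\cO$-linear isogeny $\nu\colon\hat B\to B$ of degree prime to $3$ such that $m\,\phi\mu\hat\phi=\alpha\nu$.
\end{lemma}

\begin{proof}
The $3$-part $P$ of the kernel of $\phi\mu\hat\phi$ sits in an $\cO$-linear exact sequence of Galois modules
\[0\to\hat B[\hat\phi]\to P\to A[\phi]\to0.\]
The element $\alpha$ kills $A[\phi]$ and its Cartier dual $\hat B[\hat\phi]$. Multiplication by $\alpha$ on $P$ therefore induces a Galois map $A[\phi]\to\hat B[\hat\phi]$. These two modules of order $3$ differ by the mod $3$ cyclotomic character, which is nontrivial over $F$. So the map is zero and $\alpha P=0$. Since $\#P=9$, the group $P$ is the $3$-part of $\hat B[\alpha]$.

Let $m$ be the prime-to-$3$ part of $\deg\alpha$. Then $m\phi\mu\hat\phi$ kills $\hat B[\alpha]$, so it equals $\nu\alpha$ for an isogeny $\nu$ of degree prime to $3$. As $\phi\mu\hat\phi$ is $\cO$-linear and symmetric, so is $\nu$.
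\end{proof}

\begin{corollary}\label{finite}
If $\Sel_\phi(A)=0$ and $\Sel_{\hat\phi}(\hat B)=0$, then $A(F)$ has rank $0$.
\end{corollary}

\begin{proof}
Both $\phi$ and $\hat\phi$ are surjective on $F$-points, and $m\mu$ becomes so after tensoring with $\Z_3$. By the lemma, $\alpha$ is surjective on $B(F)\otimes\Z_3$. Its determinant on $B(F)$ modulo torsion is $\Nm(\alpha)^\rho$, where $\rho=\dim_K B(F)\otimes\Q$. Since $3\mid\Nm(\alpha)$, we get $\rho=0$. Finally, $A$ is isogenous to $B$.
\end{proof}

\section{Local conditions and Selmer ratios}\label{local}

Now let $\phi\colon A\to B$ be any $3$-isogeny over $F$. For a field $k$ of characteristic $0$ and $d\in k^\times$, let $M_d$ be $\Z/3\Z$ with Galois action through the character of $k(\sqrt d)/k$. Its Cartier dual is $M_{-3d}$. We have $A[\phi]\simeq M_e$ for some $e\in F^\times$. Replacing $\phi$ by $\phi_e$ changes heights by a bounded factor, so we may assume that
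\[A_d[\phi_d]\simeq M_d\qquad\text{for all }d.\]
An isomorphism between groups of order $3$ is unique up to sign, so it identifies subgroups of their cohomology without ambiguity.

\subsection{Generalities}\label{facts}
Recall that $\Sel_\phi(A_d)\subset H^1(F,M_d)$ consists of the classes that lie, at every place $v$, in the image $L_v(d)$ of the Kummer map $B_d(F_v)\to H^1(F_v,M_d)$. The group $L_v(d)$ is defined for any $d\in F_v^\times$ and depends only on its square class. We use three standard facts.

\begin{enumerate}
\item For finite $v$, local duality and the Euler characteristic formula \cite[I.2.3, I.2.8]{Milne} give
\begin{equation}\label{euler}
\#H^1(F_v,M_d)=\#M_d(F_v)\cdot\#M_{-3d}(F_v)\cdot|3|_v^{-1}.
\end{equation}
The unramified subgroup has order $\#M_d(F_v)$. For real $v$ we have $H^1(F_v,M_d)=0$.
\item If $v\nmid3$ and $A_d$ has good reduction at $v$, then $L_v(d)$ is the unramified subgroup \cite[I.3]{Milne}.
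\item The Kummer images of dual isogenies are exact annihilators under local duality \cite[I.3.4 and the proof of I.7.3]{Milne}. So if neither $d$ nor $-3d$ is a square in $F$, the Greenberg--Wiles formula \cite[Thm.\ 8.7.9]{NSW} reads
\begin{equation}\label{GW}
\frac{\#\Sel_\phi(A_d)}{\#\Sel_{\hat\phi}(\hat B_d)}=\prod_v\frac{\#L_v(d)}{\#M_d(F_v)}.
\end{equation}
\end{enumerate}

\subsection{Choosing the twists}
Let $S$ be a finite set of places containing the real places, the places above $6$, and the places of bad reduction of $A$. Put $F_S=\prod_{v\in S}F_v$ and $|\cdot|_S=\prod_{v\in S}|\cdot|_v$. For $\delta\in F_S^\times$, define
\begin{align*}
\cD(\delta)&=\{d\in F^\times : d\in\delta F_S^{\times2},\text{ and }\ord_v d\in\{0,1\}\text{ for all }v\notin S\},\\
c(\delta)&=\prod_{v\in S}\frac{\#L_v(\delta_v)}{\#M_{\delta_v}(F_v)}.
\end{align*}
By the product formula, $H(d)$ is a constant multiple of $|d|_S$ on $\cD(\delta)$. If $d\in\cD(\delta)$ and $|d|_S>1$, then $\ord_vd=1$ for some $v\notin S$, so neither $d$ nor $-3d$ is a square.

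\begin{lemma}\label{ratio}
Let $d\in\cD(\delta)$. For $v\notin S$, the group $L_v(d)$ is the unramified subgroup. If $|d|_S>1$, then $\#\Sel_\phi(A_d)=c(\delta)\,\#\Sel_{\hat\phi}(\hat B_d)$.
\end{lemma}

\begin{proof}
If $\ord_vd=0$, then $A_d$ has good reduction. If $\ord_vd=1$, then $H^1(F_v,M_d)=0$ by \eqref{euler}. This proves the first claim, and shows that the factors of \eqref{GW} outside $S$ equal $1$.
\end{proof}

\begin{proposition}\label{signs}
There is a $\delta$ with $c(\delta)=1$, and there is a $\delta$ with $c(\delta)\in\{3,\frac13\}$.
\end{proposition}

\begin{proof}
A nonarchimedean completion of $F$ has at least four square classes. So at each finite $v\in S$ we may choose $\delta_v$ with neither $\delta_v$ nor $-3\delta_v$ a square. By \eqref{euler}, the factor of $c(\delta)$ at $v$ is then an integer dividing $|3|_v^{-1}$. The product of these factors is $3^j$ with $0\le j\le n$. Each of the $n$ real places contributes $\frac13$ if $\delta_v>0$ and $1$ if $\delta_v<0$. Taking exactly $j$ positive signs gives $c(\delta)=1$. Changing one sign gives $3$ or $\frac13$.
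\end{proof}

\begin{example}
Take $F=\Q$ and the first $\delta$ constructed above. If $j=0$, then $d<0$ and $\Sel_\phi(A_d)\simeq\Hom(\Cl(\Q(\sqrt d)),\Z/3\Z)$. If $j=1$, then $d>0$ and $\Sel_{\hat\phi}(\hat B_d)\simeq\Hom(\Cl(\Q(\sqrt{-3d})),\Z/3\Z)$. So over $\Q$, the next section amounts to the upper bound in the Davenport--Heilbronn theorem with congruence conditions.
\end{example}

\section{Binary cubic forms and the size of the $\phi$-Selmer group}\label{cubic}

\subsection{Measures and the main estimate}\label{measures}
Let $\A$ be the adele ring of $F$. For finite $v$, let $\fo_v$ be the valuation ring and $q_v$ the size of the residue field. Choose Haar measures on the $F_v$ so that each $\fo_v$, and also $\A/F$, has volume $1$. We regard a real number $T>0$ as the idele equal to $T$ at the real places and $1$ elsewhere. For a continuous compactly supported function $\Psi$ on $\A^k$,
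\begin{equation}\label{riemann}
\lim_{T\to\infty}T^{-kn}\sum_{x\in F^k}\Psi(x/T)=\int_{\A^k}\Psi.
\end{equation}
Indeed, by uniform approximation we may take $\Psi$ to be a function on $\R^{kn}$ times the indicator of a coset of a compact open subgroup. The left side is then a limit of Riemann sums.

Let $G=\SL_2$, with the measures given by the invariant $3$-form $\omega$ that takes the value $1$ on a basis of $\mathfrak{sl}_2(\Z)$. Thus $G(\fo_v)$ has volume $1-q_v^{-2}$. We use two classical theorems.
\begin{enumerate}
\item The quotient $G(\A)/G(F)$ has volume $1$ \cite[Ch.\ III]{Weil}.
\item Reduction theory \cite{God}: there is a compact set $C\subset G(\A)$ such that
\begin{equation}\label{siegel}
G(\A)=C\cdot\{\diag(s,s^{-1}) : s\in\R,\ s\ge1\}\cdot G(F).
\end{equation}
\end{enumerate}

Put $\zeta_S=\prod_{v\notin S}(1-q_v^{-2})^{-1}$. The rest of this section proves the following estimate.

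\begin{theorem}\label{count}
Let $w\ge0$ be a continuous compactly supported function on $\delta F_S^{\times2}$. As $T\to\infty$,
\begin{align}
\sum_{d\in\cD(\delta)}w(d/T^4)&=\bigl(\zeta_S^{-1}+o(1)\bigr)\,T^{4n}\int_{F_S}w,\label{den}\\
\sum_{d\in\cD(\delta)}w(d/T^4)\bigl(\#\Sel_\phi(A_d)-1\bigr)&\le\bigl(\zeta_S\,c(\delta)+o(1)\bigr)\,T^{4n}\int_{F_S}w.\label{num}
\end{align}
\end{theorem}

\subsection{Orbits}
Let $V$ be the space of forms $f=a_0x^3+a_1x^2y+a_2xy^2+a_3y^3$. The group $G$ acts by $(\gamma f)(x,y)=f((x,y)\gamma)$, preserving volume and the discriminant $\Delta$, which is homogeneous of degree $4$. The form
\[f_d=x^2y-\tfrac d4y^3\]
has discriminant $d$. Its zeros are $(1:0)$ and $(\pm\sqrt d:2)$.

\begin{lemma}\label{orbits}
Let $k$ have characteristic $0$ and let $d\in k^\times$. The $G(k)$-orbits of forms of discriminant $d$ correspond bijectively to the classes in $H^1(k,M_d)$, compatibly with extension of $k$. The reducible forms make up the zero class. Every stabilizer in $G(k)$ is isomorphic to $M_d(k)$.
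\end{lemma}

\begin{proof}
Suppose $f$ has discriminant $d$ and a zero $P\in\mathbb P^1(k)$. Then exactly one element of $G(k)$ carries $(f,P)$ to $(f_d,(1:0))$. To see this, move $P$ to $(1:0)$, so that $a_0=0$ and $a_1\ne0$. A unique substitution $(x,y)\mapsto(sx+s'y,y/s)$ now gives $a_1=1$ and $a_2=0$, and then $d=-4a_3$.

Hence $G(\bar k)$ is transitive on forms of discriminant $d$, and the stabilizer of $f_d$ permutes its three zeros simply transitively. The two nontrivial elements of the stabilizer send $(1:0)$ to $(\pm\sqrt d:2)$, so the stabilizer is $M_d$. The lemma follows by Galois descent, since $H^1(k,\SL_2)$ is trivial and $M_d$ is abelian.
\end{proof}

For $u\in k^\times$ put $(\sigma_uf)(x,y)=f(x,uy)/u$. This operator normalizes $G$, multiplies $\Delta$ by $u^2$, and sends $f_d$ to $f_{du^2}$. So it acts on classes through an isomorphism $M_d\simeq M_{du^2}$. The operator $\sigma_{-1}$ fixes $f_d$ and swaps two of its zeros, so it acts on classes by $-1$.

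\begin{lemma}\label{integral}
Let $v\notin S$ and $\ord_vd\in\{0,1\}$. Every unramified class in $H^1(F_v,M_d)$ is represented by a form in $V(\fo_v)$ of discriminant $d$.
\end{lemma}

\begin{proof}
The zero class is represented by $f_d$. Other unramified classes exist only if $d$ is the square of a unit, and then there are two. Take $f\in V(\fo_v)$ with irreducible reduction. Its splitting field is unramified and cyclic of degree $3$, so $\Delta(f)$ is the square of a unit. Write $d=u^2\Delta(f)$. The integral forms $\sigma_uf$ and $\sigma_{-u}f$ have opposite nonzero unramified classes.
\end{proof}

\subsection{A test function}
Let $W\subset V(F_S)$ be the set of forms with discriminant in $\delta F_S^{\times2}$ whose class lies in $L_v(\delta_v)$ for every $v\in S$.

\begin{lemma}\label{test}
There is a continuous compactly supported $\Phi_S\ge0$ on $V(F_S)$ such that
\[\int_{V(F_S)}\Phi_S=c(\delta)\int_{F_S}w\qquad\text{and}\qquad\int_{G(F_S)}\Phi_S(\gamma f)\,d\gamma=w(\Delta(f))\quad\text{for all }f\in W.\]
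\end{lemma}

\begin{proof}
Let $\cR$ be a set of representatives for the orbits in $W$ of discriminant $\delta$, so that $\#\cR=\prod_{v\in S}\#L_v(\delta_v)$. Consider
\[p\colon G(F_S)\times F_S^\times\times\cR\to W,\qquad(\gamma,u,h)\mapsto\gamma\,\sigma_uh.\]
The image has discriminant $t=\delta u^2$, and each such $t$ arises from $2^{\#S}$ values of $u$. By Lemma \ref{orbits}, every fiber of $p$ has $N=2^{\#S}\prod_{v\in S}\#M_{\delta_v}(F_v)$ points.

We claim that at each $v\in S$, the map $p$ pulls $da_0\wedge\dots\wedge da_3$ back to $\pm\frac12\omega\wedge dt$. This can be checked over $\bar F_v$, where $\sigma_uh=\gamma_uf_t$ with $\gamma_u\in G$ algebraic in $u$. As $\omega$ is left and right invariant, it suffices to differentiate $(\gamma,t)\mapsto\gamma f_t$ at $\gamma=1$. Applying $x\partial_y$, $x\partial_x-y\partial_y$, $y\partial_x$ and $\partial_t$ to $f_t$ gives
\[x^3-\tfrac{3t}4xy^2,\qquad x^2y+\tfrac{3t}4y^3,\qquad 2xy^2,\qquad-\tfrac14y^3,\]
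with determinant $-\frac12$. This proves the claim. Since $|2|_S=1$, the map $p$ is a local homeomorphism into $V(F_S)$ that locally carries $d\gamma\,dt$ to the measure on $V(F_S)$.

Choose a continuous compactly supported $\kappa\ge0$ on $G(F_S)$ with integral $1$, and set
\[\Phi_S(f)=\frac1N\sum_{p(\gamma,u,h)=f}\kappa(\gamma)\,w(\delta u^2).\]
This function is continuous and compactly supported because $p$ is a local homeomorphism. Its integral is $N^{-1}2^{\#S}\#\cR\int w=c(\delta)\int w$. As $p$ is $G(F_S)$-equivariant, each of the $N$ points above $f\in W$ contributes $w(\Delta(f))/N$ to the integral over $G(F_S)$.
\end{proof}

\subsection{The mean value}
Let $\Phi$ be the function on $V(\A)$ given by $\Phi_S$ times the indicator of $\prod_{v\notin S}V(\fo_v)$. For $\gamma\in G(\A)/G(F)$, put
\[\Theta_T(\gamma)=T^{-4n}\sum_{f\in V(F)\text{ irreducible}}\Phi(\gamma f/T).\]

\begin{lemma}\label{fatou}
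We have $\displaystyle\limsup_{T\to\infty}\int_{G(\A)/G(F)}\Theta_T\le\int_{V(\A)}\Phi$.
\end{lemma}

\begin{proof}
For fixed $\gamma$, \eqref{riemann} gives $\limsup\Theta_T(\gamma)\le\int\Phi$. The quotient has volume $1$, so by Fatou's lemma it suffices to bound $\Theta_T(\gamma)$ independently of $T$ and $\gamma$.

By \eqref{siegel} we may take $\gamma\in C\diag(s,s^{-1})$ with $s\ge1$. If $\Phi(\gamma f/T)\ne0$, then the coefficients $a_i$ of $f$ lie in a fixed fractional ideal, and all conjugates of $a_i$ are $O(Ts^{2i-3})$. An irreducible form has $a_0\ne0$, so $\Theta_T(\gamma)=0$ unless $Ts^{-3}\gg1$. In that case all four bounds are $\gg1$, and the number of possible $f$ is
\[\ll(Ts^{-3}\cdot Ts^{-1}\cdot Ts\cdot Ts^3)^n=T^{4n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{count}$]
Let $T$ be large, and let $d\in\cD(\delta)$ satisfy $w(d/T^4)\ne0$. Then $|d|_S\asymp T^{4n}$, so $d$ is not a square. By Lemma \ref{orbits}, each nonzero class in $\Sel_\phi(A_d)$ gives its own orbit $G(F)f$ of irreducible forms of discriminant $d$, with trivial stabilizer. By unfolding, this orbit contributes
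\[T^{-4n}\int_{G(\A)}\Phi(\gamma f/T)\,d\gamma\]
to $\int\Theta_T$. The integral is a product of local factors. We have $f/T\in W$, because the real places impose no condition on the class. So the factor at $S$ is $w(d/T^4)$. For $v\notin S$, Lemmas \ref{ratio} and \ref{integral} show that $\gamma f$ is integral for all $\gamma$ in some coset of $G(\fo_v)$, so the factor at $v$ is at least $1-q_v^{-2}$. Hence
\[\zeta_S^{-1}\,T^{-4n}\sum_{d\in\cD(\delta)}w(d/T^4)\bigl(\#\Sel_\phi(A_d)-1\bigr)\le\int_{G(\A)/G(F)}\Theta_T.\]
Now \eqref{num} follows from Lemmas \ref{test} and \ref{fatou}.

Equation \eqref{den} is the usual count of squarefree integers. Sum over all $S$-integers $d$, imposing $\ord_vd\le1$ only at those $v\notin S$ with $q_v\le Y$. Then \eqref{riemann} gives \eqref{den} with a truncated Euler product. The $d$ that occur lie in a fixed fractional ideal and have conjugates $O(T^4)$. For $v\notin S$, those with $\ord_vd\ge2$ are at distance $\gg q_v^{2/n}$ in $\R^n$ from each other and from $0$, so there are $O(T^{4n}/q_v^2)$ of them. The omitted conditions thus remove $O(T^{4n}/Y)$ terms. Let $Y\to\infty$.
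\end{proof}

\section{The ranks of the twists}

\subsection{Rank $0$}

\begin{proof}[Proof of Theorems $\ref{isog}$ and $\ref{rank0}$]
Take $S$ so large that $\zeta_S^2<2$. By Proposition \ref{signs}, choose $\delta$ with $c=c(\delta)\in\{3^r,3^{-r}\}$, and fix any nonzero $w$ as in Theorem \ref{count}.

Call $d\in\cD(\delta)$ \emph{good} if $\#\Sel_\phi(A_d)\le\max(1,c)$. If $d$ is good and $|d|_S>1$, Lemma \ref{ratio} shows that the two Selmer groups have orders $\max(1,c)$ and $\max(1,c^{-1})$. Their dimensions then add up to $r$. If $d$ is not good, then
\[\#\Sel_\phi(A_d)-1\ge3\max(1,c)-1\ge2c.\]
So Theorem \ref{count} gives
\[\sum_{d\text{ good}}w(d/T^4)\ge\bigl(\zeta_S^{-1}-\tfrac12\zeta_S+o(1)\bigr)T^{4n}\int w\gg T^{4n}.\]
The $d$ that contribute have $H(d)\asymp|d|_S\asymp T^{4n}$. If two of them lie in the same square class, their ratio is an $S$-unit in a fixed compact subset of $F_S$, and there are only finitely many of these. We therefore obtain $\gg X$ good square classes of height less than $X$, for all large $X$.

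This proves Theorem \ref{isog}. The case $r=0$ and Corollary \ref{finite} give Theorem \ref{rank0}.
\end{proof}

\subsection{Rank $g$}
For an abelian variety $X/F$, let $\cS(X)$ be the kernel of $H^1(F,X[3^\infty])\to\prod_vH^1(F_v,X)$. This cofinitely generated $\Z_3$-module is an extension of $\Sha(X)[3^\infty]$ by $X(F)\otimes\Q_3/\Z_3$. The Cassels--Tate pairing between $\Sha(X)[3^\infty]$ and $\Sha(\hat X)[3^\infty]$ is perfect modulo divisible subgroups, and dual homomorphisms are adjoint for it \cite[I.6]{Milne}. Its pullback by a symmetric homomorphism $X\to\hat X$ is antisymmetric \cite[Cor.\ 6]{PS}.

\begin{proof}[Proof of Theorem $\ref{rankg}$]
Take $d$ as in Theorem \ref{isog} with $r=1$, and drop it from the notation. After discarding finitely many $d$, we may assume that $A$, $B$ and their duals have no rational $3$-torsion. Then $\Sel_\phi(A)$, $\Sel_{\hat\phi}(\hat B)$ and $\Sel_\pi(A)$ are the kernels of $\phi$ on $\cS(A)$, of $\hat\phi$ on $\cS(\hat B)$, and of $\alpha$ on $\cS(A)$.

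By Lemma \ref{identity}, the element $\psi=m\mu\hat\phi\nu^{-1}$ of $\Hom(B,A)\otimes\Z_{(3)}$ satisfies $\phi\psi=\alpha$, and hence $\psi\phi=\alpha$. The kernels of $\phi\colon\cS(A)\to\cS(B)$ and $\psi\colon\cS(B)\to\cS(A)$ have dimensions adding up to $1$. So the $\F_3$-spaces $\cS(A)[\alpha]$ and $\cS(B)[\alpha]$ have dimension at most $1$, and they are not both zero.

The completion $R$ of $\cO$ at $I$ is a discrete valuation ring with uniformizer $\alpha$. It is a direct factor of $\cO\otimes\Z_3$, and $\alpha$ is a unit in the complementary factor. For $X=A$ or $B$, write the $R$-component of $\cS(X)$ as $(R[1/\alpha]/R)^\rho\oplus Q_X$ with $Q_X$ finite. The corank $\rho$ is the same for both, since $\phi$ is an $\cO$-linear isogeny. The isogenies $\lambda$ and $\deg(\nu)\nu^{-1}$ give $Q_X$ a perfect antisymmetric pairing for which $R$ is self-adjoint. This is the same as a perfect alternating $R$-bilinear pairing with values in $\Hom_{\Z_3}(R,\Q_3/\Z_3)\simeq R[1/\alpha]/R$. So the cyclic summands of $Q_X$ come in pairs, and
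\[\dim\cS(X)[\alpha]=\rho+\dim Q_X[\alpha]\qquad\text{with $\dim Q_X[\alpha]$ even.}\]
Both dimensions are at most $1$, so both equal $\rho$. They are not both zero, so $\rho=1$. Thus $\#\Sel_\pi(A)=3$. If $\Sha(A)$ is finite, then $\dim_KA(F)\otimes\Q=\rho=1$, and $A(F)$ has rank $g$.
\end{proof}

\subsection{Explicit proportions}
The main theorems are now proved. With a more careful choice of $w$, the same estimate gives the upper bound half of the main theorem of \cite{BKLS} over $F$.

\begin{proposition}\label{sharp}
Let $\Sigma$ be the set of square classes lying in $\delta F_S^{\times2}$, ordered by height. The upper average of $\#\Sel_\phi(A_d)-1$ over $\Sigma$ is at most $c(\delta)$.
\end{proposition}

\begin{proof}
Enlarging $S$ divides $\Sigma$ into finitely many sets of the same kind. They all have the same ratio $c(\delta)$, by the proof of Lemma \ref{ratio}. As $\zeta_S\to1$, it suffices to prove the bound $\zeta_S^2c(\delta)$ when the ring $\fo_S$ of $S$-integers is principal. In that case $\Sigma=\cD(\delta)/\fo_S^{\times2}$.

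By the unit theorem, $\fo_S^{\times2}$ is discrete and cocompact in $\{t\in F_S^{\times2}:|t|_S=1\}$. So for any continuous compactly supported $h\ge0$ on $\R_{>0}$, we can choose $w$ with $\sum_{\epsilon\in\fo_S^{\times2}}w(\epsilon t)=h(|t|_S)$ on $\delta F_S^{\times2}$. Then $\int w$ is a fixed positive multiple of $\int h$. The sums in Theorem \ref{count} become sums over $\Sigma$ with weight $h(|d|_S/T^{4n})$, and $|d|_S$ is proportional to $H(d)$. Approximate the indicator of $[\frac12,1)$ from above and below by such $h$, and sum over dyadic ranges.
\end{proof}

The initial twist by $e$ in Section \ref{local} does not affect this statement, since $H(ed)/H(d)$ is constant on $\Sigma$ once $e$ is an $S$-unit. Proposition \ref{sharp} and Lemma \ref{ratio} show that the good classes have lower density at least $\frac12$ in $\Sigma$ when $c(\delta)=1$, and at least $\frac56$ when $c(\delta)=3^{\pm1}$. These are the proportions of \cite[Thms.\ 5.4 and 5.5]{Shn}.

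\end{document}
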